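\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumk}{\sum_{k=1}^n}
\newcommand{\dto}{\overset{\rm d}{\longrightarrow}}
\DeclareMathOperator{\re}{Re}

\title{\bf Least squares and efficient estimation in\\
a stable Cox-Ingersoll-Ross model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

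{\narrower
\noindent\textit{Abstract:} A Cox-Ingersoll-Ross process driven by a
spectrally positive $\alpha$-stable noise is observed at times
$0,1,\dots,n$. Li and Ma found the limit law of the conditional least
squares estimators of its drift for $1<\alpha<(1+\sqrt5)/2$ and left the
rest of the range $1<\alpha<2$ open. We prove that for every
$1<\alpha<2$ these estimators are strongly consistent and converge at
rate $n^{(\alpha-1)/\alpha^2}$, with an explicit scale mixture of stable
laws as the limit. The theorem extends to regularly varying branching
mechanisms, and we also find the limit law in the critical case. We then
determine the optimal rate and the optimal limit law for the subcritical
stable model. It is locally asymptotically normal in its four parameters,
and the maximum likelihood estimator is strongly consistent,
asymptotically Gaussian at rate $\sqrt n$, and efficient.
\par}

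\section{Introduction}

The \textit{Cox-Ingersoll-Ross model} of Cox et al.\ (1985) describes an
interest rate by a positive diffusion with linear drift and square root
volatility. Upward jumps and power tails are obtained on replacing its
Brownian noise by a stable one. This gives the equation
\begin{equation}\label{sde}
dX_t=(a-bX_t)dt+\sigma X_{t-}^{1/\alpha}dZ_t,
\end{equation}
where $a,b,\sigma>0$, $1<\alpha<2$, and $\{Z_t\}$ is the spectrally
positive stable process with
$\E(e^{-\lambda Z_t})=e^{t\lambda^\alpha/\alpha}$ for $\lambda\ge0$. Its
unique positive strong solution (Fu and Li, 2010) is called the
\textit{stable Cox-Ingersoll-Ross model} (SCIR-model). It belongs to the
\textit{continuous-state branching processes with immigration}
(CBI-processes) of Kawazu and Watanabe (1971). Where we say so, we also
allow the critical value $b=0$.

For equidistant observations, the \textit{conditional least squares
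estimators} (CLSEs) of Klimko and Nelson (1978) and their weighted
versions are well understood under moment conditions. Overbeck and
Ryd\'en (1997) treated the diffusion model. CBI-processes with finite
variance were treated by Huang et al.\ (2011), Barczy et al.\ (2016) and
Barczy (2022). The SCIR-model has infinite variance, and its estimation
from such data was taken up by Li and Ma (2015); we refer throughout to
the arXiv version of that paper. Barczy et al.\ (2021) proved a related
limit theorem for Galton-Watson processes with finite offspring variance
and regularly varying immigration. Likelihood methods for stable CIR
processes have been developed under other sampling schemes: by Yang
(2017) for small noise, by Barczy et al.\ (2019) for continuous
observation, and by Bayraktar and Cl\'ement (2025) for high frequency
data.

Here the data are $X_0,X_1,\dots,X_n$. Put $\gamma=e^{-b}$ and
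$\rho=a\int_0^1e^{-bs}ds$. Then
\begin{equation}\label{reg}
X_k=\rho+\gamma X_{k-1}+\eps_k,
\end{equation}
where the $\eps_k$ are martingale differences. With
$\bar X_n=n^{-1}\sumk X_{k-1}$, the CLSEs are
\begin{equation}\label{clse}
\hat\gamma_n=\frac{\sumk(X_{k-1}-\bar X_n)X_k}{\sumk(X_{k-1}-\bar X_n)^2},
\quad \hat b_n=-\log\hat\gamma_n,\quad
\hat a_n=\hat b_n\bar X_n+\frac{\hat b_n(X_n-X_0)}{n(1-\hat\gamma_n)}.
\end{equation}
An estimator is set to zero when its formula is undefined. Li and Ma
showed that $n^{(\alpha-1)/\alpha^2}(\hat b_n-b,\hat a_n-a)$ converges in
distribution if $\alpha<(1+\sqrt5)/2$, and they posed the case
$(1+\sqrt5)/2\le\alpha<2$ as an open problem. They also showed that
weighted CLSEs have the better rate $n^{(\alpha-1)/\alpha}$.

Our first purpose is to solve that problem. For every $1<\alpha<2$ we
prove that the CLSEs are strongly consistent and that
\begin{equation}\label{main}
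n^{(\alpha-1)/\alpha^2}(\hat b_n-b,\hat a_n-a)\dto
-\kappa_0\,
\frac{\big(\sum_{i\ge1}\Gamma_i^{-1-1/\alpha}\big)^{1/\alpha}}
{\sum_{i\ge1}\Gamma_i^{-2/\alpha}}\,Z_1\,(1,a/b).
\end{equation}
Here $\kappa_0>0$ is explicit and $\Gamma_1<\Gamma_2<\cdots$ are the
points of a unit rate Poisson process independent of $Z_1$. Exact
stability is not needed: Theorem~\ref{Tsub} covers all subcritical
branching mechanisms whose nonlinear part is regularly varying at zero
with index in $(1,2)$. Theorem~\ref{Tcrit} gives the limit law for $b=0$.
In that case $\hat b_n$ has rate $n^{\alpha-1}$ in the model \eqref{sde},
and $\hat a_n$ is not consistent.

Our second purpose is to find the best accuracy that any estimator can
have. Let $\theta=(a,b,\sigma,\alpha)$. We prove that the SCIR-model is
locally asymptotically normal at every
$\theta\in(0,\infty)^3\times(1,2)$, with a finite and nonsingular
information matrix $I(\theta)$, and that the \textit{maximum likelihood
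estimator} (MLE) satisfies
\[
\sqrt n(\tilde\theta_n-\theta)\dto N(0,I(\theta)^{-1});
\]
see Theorems~\ref{Tlan} and~\ref{Tmle}. Since
$(\alpha-1)/\alpha^2<(\alpha-1)/\alpha<1/2$, this improves both least
squares rates by a power of $n$, without knowledge of $\sigma$ or
$\alpha$. The rate and the covariance are optimal in the local asymptotic
minimax sense (Corollary~\ref{Copt}). We make no optimality claim for
$b=0$.

The golden ratio enters the argument of Li and Ma because
$X_{k-1}\eps_k$ has tail index $\alpha^2/(\alpha+1)$, and the small terms
can be summed in absolute value only if this index is below one. We
truncate according to the size of $X_{k-1}$ alone, which keeps the
martingale structure. Point processes adapted to such a truncation were
used by Barczy et al.\ (2021) in their setting. For the MLE the
difficulty is that the transition density is not explicit, so the score
is hard to bound. We need no quantitative lower bound on the density.
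Instead we combine Fourier upper bounds on its first two parameter
derivatives with the inequality of Glaeser (1963) for nonnegative
functions. For other bounds on Fisher information through characteristic
functions, see Bobkov et al.\ (2014).

Section~2 collects estimates for CBI-processes. Section~3 gives the limits
of the sums in \eqref{clse}. Section~4 studies the transition density and
the information matrix. The theorems on the estimators are stated and
proved in Section~5.

\medskip
\textbf{Notation.} We write $\PP_x$ and $\E_x$ when $X_0=x$. Unless the
process is said to be stationary, $X_0$ is a fixed number $x\ge0$; the
limit theorems for the estimators extend to any initial law by
conditioning. The letter $C$ stands for a positive constant that may
change from line to line. The symbols $O_P$ and $o_P$ have their usual
meaning as $n\to\infty$. For a function $f$ on $[0,\infty)$ we put
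$\underline f(u)=\inf_{v\le u}f(v)$.

\section{CBI-processes and martingale estimates}

In this section we prepare the estimates used for the CLSEs. Let
$b,c\ge0$, let $m$ be a measure on $(0,\infty)$ that integrates
$z\wedge z^2$, and put
\[
\phi(\lambda)=b\lambda+\phi_0(\lambda),\qquad
\phi_0(\lambda)=c\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)m(dz).
\]
The CBI-process with branching mechanism $\phi$ and immigration rate $a>0$
is the Markov process on $[0,\infty)$ with
\begin{equation}\label{lap}
\E_x(e^{-\lambda X_t})=\exp\Big\{-xv_t(\lambda)-a\int_0^tv_s(\lambda)ds\Big\},
\qquad \partial_tv_t=-\phi(v_t),\quad v_0(\lambda)=\lambda.
\end{equation}
It satisfies $X_t=X_0+\int_0^t(a-bX_s)ds+M_t$, where $M$ is an
$(\mathscr F_t)$-martingale whose continuous part has quadratic variation
$2c\int_0^tX_sds$ and whose jump measure has compensator $X_sds\,m(dz)$;
see Dawson and Li (2006) and Fu and Li (2010). Thus \eqref{reg} holds, and
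\begin{equation}\label{mean}
\E_x(X_t)=xe^{-bt}+a\int_0^te^{-bs}ds,\qquad
\eps_k=\int_{k-1}^ke^{-b(k-s)}dM_s.
\end{equation}
The following condition is in force throughout the paper.

\begin{condition}\label{RV}
The function $\phi_0$ is regularly varying at zero with index
$\alpha\in(1,2)$.
\end{condition}

The SCIR-model has $\phi_0(\lambda)=\sigma^\alpha\lambda^\alpha/\alpha$.
The condition also holds for the $\alpha$-CIR model of Jiao et al.\
(2017), which has an additional diffusion term. Define $h$ by
\[
\alpha x\,\phi_0(1/h(x))=1,\qquad x>0.
\]
This is an increasing bijection of $(0,\infty)$, regularly varying at
infinity with index $1/\alpha$. For the SCIR-model,
$h(x)=\sigma x^{1/\alpha}$. Since $\phi_0(\lambda)/\lambda$ increases and
$\phi_0(\lambda)/\lambda^2$ decreases,
\begin{equation}\label{conv}
\phi_0(t\lambda)\le(t\vee t^2)\phi_0(\lambda),\qquad t,\lambda\ge0.
\end{equation}
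The first lemma is a maximal inequality of a familiar type; compare Gin\'e
and Marcus (1983) for stable integrals.

\begin{lemma}\label{Lmax}
Let $H$ be locally bounded and predictable. For $T>0$ put
$J=\sup_{t\le T}|\int_0^tH_sdM_s|$ and $Q=\int_0^TX_s\phi_0(|H_s|)ds$.
Then, for $y,z>0$,
\[
\E(J)\le C\big(\E Q+\sqrt{\E Q}\big),\qquad
\PP(J>y)\le Cy^{-1}(z+\sqrt z)+\PP(Q>z),
\]
where $C$ does not depend on $H$ or $T$. The first inequality also holds
for $J=|\sumk w_k\eps_k|$ and $Q=\sumk(1+X_{k-1})\phi_0(|w_k|)$, if each
$w_k$ is bounded and $\mathscr F_{k-1}$-measurable.
\end{lemma}

\begin{proof}
We have $e^{-y}-1+y\ge(y\wedge y^2)/3$ for $y\ge0$. Hence the compensated
sum of the jumps of $\int H\,dM$ of modulus greater than one has expected
total variation at most $6\E Q$ on $[0,T]$. The rest of the integral is a
martingale with second moment at most $3\E Q$. Doob's inequality gives the
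first bound. The second follows by stopping when
$\int_0^tX_s\phi_0(|H_s|)ds$ first exceeds $z$. For the last assertion
take $H_s=w_ke^{-b(k-s)}$ on $(k-1,k]$ and use \eqref{mean}.
\end{proof}

Integrands bounded by $1/h(1+x)$ give in particular
\begin{equation}\label{one}
\E_x|\eps_1|+\E_x\Big(\sup_{t\le1}|M_t|\Big)\le Ch(1+x).
\end{equation}
From now on $V$, with or without subscripts, denotes independent copies of
$\kappa Z_1$, where
\[
\kappa=\Big(\int_0^1e^{-b(1-s)-\alpha bs}ds\Big)^{1/\alpha}.
\]

\begin{lemma}\label{Llarge}
For each $J\ge1$ we have under $\PP_x$, as $x\to\infty$,
\[
\big(X_j/x,\ \eps_{j+1}/h(x)\big)_{0\le j<J}\dto
\big(\gamma^j,\ \gamma^{j/\alpha}V_j\big)_{0\le j<J}.
\]
\end{lemma}

\begin{proof}
Put $g_t(\lambda)=e^{-bt}\lambda-v_t(\lambda)$. By \eqref{lap},
\begin{equation}\label{g}
\log\E_x(e^{-\lambda\eps_1})=xg_1(\lambda)+a\int_0^1g_s(\lambda)ds,\qquad
g_t(\lambda)=\int_0^te^{-b(t-s)}\phi_0(v_s(\lambda))ds.
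\end{equation}
For $t\le1$ we get $0\le g_t(\lambda)\le\phi_0(\lambda)=o(\lambda)$ as
$\lambda\to0$. So $v_t(\lambda)\sim e^{-bt}\lambda$, and
$g_1(\lambda)\sim\kappa^\alpha\phi_0(\lambda)$ by dominated convergence.
Therefore
\[
\E_x\big(e^{-\lambda\eps_1/h(x)}\big)\to
e^{\kappa^\alpha\lambda^\alpha/\alpha},\qquad\lambda\ge0.
\]
The variables $\eps_1/h(x)$ are tight by \eqref{one}. The exponentials are
uniformly integrable, by the same convergence at $2\lambda$. Hence every
limit law has the Laplace transform of $V$, and $\eps_1/h(x)\dto V$. Since
$h(x)=o(x)$, we also have $X_1/x\to\gamma$ in probability. The lemma
follows by induction from the Markov property and the regular variation of
$h$.
\end{proof}

The next facts are standard. For the SCIR-model they are in Li and Ma
(2015).

\begin{proposition}\label{Pstat}
Let $b>0$. There is a unique stationary law $\mu$, and the stationary chain
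$\{X_k\}$ is ergodic. The law $\mu$ has mean $a/b$, and
\begin{equation}\label{tail}
\mu(x,\infty)\sim\frac{a\,\phi_0(1/x)}{\alpha^2b^2\Gamma(-\alpha)},
\qquad x\to\infty.
\end{equation}
The process $X$ started at $x$ can be coupled with a stationary process
$X^*$ so that $\E|X_t-X_t^*|\le(x+a/b)e^{-bt}$. For the SCIR-model we have
in addition $X_t=X_t^*$ for all large $t$, almost surely.
\end{proposition}

\begin{proof}
Let $t\to\infty$ in \eqref{lap} and substitute $z=v_s(\lambda)$. For every
$x$, the law of $X_t$ converges to the law $\mu$ given by
\begin{equation}\label{mu}
\log\int e^{-\lambda y}\mu(dy)=-a\int_0^\lambda\frac{z\,dz}{\phi(z)}
=-\frac{a\lambda}b+\frac ab\int_0^\lambda\frac{\phi_0(z)}{\phi(z)}dz.
\end{equation}
So $\mu$ is the only invariant law of the Feller chain $\{X_k\}$, which
implies ergodicity. By Karamata's theorem and
$\lambda^2=o(\phi_0(\lambda))$,
\[
\int e^{-\lambda y}\mu(dy)-1+\frac{a\lambda}b\sim
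\frac{a\,\phi_0(\lambda)}{\alpha b^2},\qquad\lambda\to0.
\]
Theorem~8.1.6 of Bingham et al.\ (1987) turns this into \eqref{tail}.

By \eqref{lap} we may take $X=X^0+Y$ and $X^*=X^0+Y^*$. Here $X^0$ is the
CBI-process started at zero. The processes $Y$ and $Y^*$ are independent
of $X^0$, have mechanism $\phi$ and no immigration, and start from $x$ and
from $\mu$. Then $\E(Y_t+Y_t^*)=(x+a/b)e^{-bt}$. For the SCIR-model,
solving \eqref{lap} gives
\begin{equation}\label{v}
v_t(\lambda)=e^{-bt}\lambda(1+c_t\lambda^\beta)^{-1/\beta},\qquad
\beta=\alpha-1,\quad c_t=\frac{\sigma^\alpha}{\alpha b}(1-e^{-\beta bt}).
\end{equation}
Thus $v_t(\infty)\to0$ as $t\to\infty$, so both $Y$ and $Y^*$ are
eventually absorbed at zero.
\end{proof}

\section{Extremal clusters and partial sums}

In this section we find the joint limits of the sums that make up the
CLSEs. We begin with $b>0$, where a few clusters of large values dominate.
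Put
\begin{equation}\label{an}
a_n=h(dn),\qquad d=\frac{a(1-\gamma^\alpha)}{\alpha^3b^2\Gamma(-\alpha)}.
\end{equation}
By \eqref{tail},
\begin{equation}\label{ntail}
n\mu(a_ny,\infty)\to(1-\gamma^\alpha)^{-1}y^{-\alpha},\qquad y>0.
\end{equation}
Let $Y_{ij}=\gamma^j\Gamma_i^{-1/\alpha}$ for $i\ge1$ and $j\ge0$, where
the Poisson points $\Gamma_i$ are independent of $Z$ and of the $V_{ij}$.
The first theorem describes the point process of the pairs
$(X_{k-1}/a_n,\eps_k/h(a_n))$. It is a counterpart of Theorem~4.9 of Li
and Ma (2015) and of the point process limit of Barczy et al.\ (2021). Its
proof uses no mixing condition. It telescopes characteristic functions, in
the spirit of Bartkiewicz et al.\ (2011).

\begin{theorem}\label{Tpp}
Let $b>0$ and let $X$ be stationary. Let $F$ be a locally Lipschitz real
function on $[0,\infty)\times\R$ that vanishes on $[0,\delta]\times\R$ for
some $\delta>0$. Then
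\[
\sumk F\Big(\frac{X_{k-1}}{a_n},\frac{\eps_k}{h(a_n)}\Big)\dto
\sum_{i\ge1}\sum_{j\ge0}F\big(Y_{ij},Y_{ij}^{1/\alpha}V_{ij}\big).
\]
\end{theorem}

\begin{proof}
Multiply $F$ by a Lipschitz cutoff equal to one on $[0,R]\times[-R',R']$.
By \eqref{one}, the sum on the left changes with probability at most
\[
n\mu(Ra_n,\infty)+n\mu(\delta a_n,\infty)\frac{Ch(1+Ra_n)}{R'h(a_n)}.
\]
The upper limit of this bound is small if first $R$ and then $R'$ is taken
large. The sum on the right has finitely many nonzero terms. So we may
assume that $F$ is Lipschitz with compact support. As $F$ can be
multiplied by a constant, it suffices to prove convergence of the
characteristic functions at the point one.

Let $\zeta_k=\exp\{\ii F(X_{k-1}/a_n,\eps_k/h(a_n))\}$ and
$q_l=\E(\zeta_1\cdots\zeta_l)$, with $q_0=1$. By stationarity,
\begin{equation}\label{tele}
q_l-q_{l-1}=\int_{(\delta a_n,\infty)}
\E_x[(\zeta_1-1)\zeta_2\cdots\zeta_l]\,\mu(dx).
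\end{equation}
In particular $|q_l-q_{l-1}|\le C/n$. Each $\zeta_k$ is a Lipschitz
function of $(X_{k-1},X_k)$, uniformly in $n$. The coupling in
Proposition~\ref{Pstat} therefore gives
\begin{equation}\label{forget}
|\E_x(\zeta_{r+1}\cdots\zeta_{r+l})-q_l|\le C(1+x)\gamma^r,\qquad r,l\ge0.
\end{equation}
Let $r_n=\lceil\log^2n\rceil$ and
\[
G(y)=\prod_{j\ge0}\E\exp\big\{\ii F\big(\gamma^jy,(\gamma^jy)^{1/\alpha}V\big)\big\}.
\]
The function $G$ is continuous and equals one on $[0,\delta]$. We claim
that, if $y_n\to y\in(0,\infty)$ and $r_n\le l_n\le n$, then
\begin{equation}\label{claim}
\E_{a_ny_n}[(\zeta_1-1)\zeta_2\cdots\zeta_{l_n}]
-[G(y)-G(\gamma y)]\,q_{l_n-1}\to0.
\end{equation}
Fix $J\ge1$ with $\gamma^Jy<\delta$. By \eqref{mean} and Markov's
inequality, the $\PP_{a_ny_n}$-probability that $\zeta_k\ne1$ for some
$J<k\le r_n$ is at most $C\gamma^J+Cr_n/a_n$. Up to an error of this order
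we can delete those factors. Next condition on $\mathscr F_J$. By
\eqref{forget}, the product $\zeta_{r_n+1}\cdots\zeta_{l_n}$ can be
replaced by $q_{l_n-r_n}$, with an error $O(a_n\gamma^{r_n-J})=o(1)$. Also
$q_{l_n-r_n}-q_{l_n-1}=O(r_n/n)$. Finally, Lemma~\ref{Llarge} gives
\[
\E_{a_ny_n}[(\zeta_1-1)\zeta_2\cdots\zeta_J]\to G(y)-G(\gamma y).
\]
Letting $n\to\infty$ and then $J\to\infty$ proves \eqref{claim}.

Since the sequences were arbitrary, \eqref{claim} holds uniformly for $y$
in compact subsets of $(0,\infty)$ and $r_n\le l\le n$. The integrand in
\eqref{tele} is bounded by $2$. Hence \eqref{ntail} yields
$n(q_l-q_{l-1})=\Lambda q_{l-1}+o(1)$, uniformly in $r_n\le l\le n$, where
\[
\Lambda=\int_0^\infty\frac{G(y)-G(\gamma y)}{1-\gamma^\alpha}\,
\frac{\alpha\,dy}{y^{\alpha+1}}
=\int_0^\infty[G(y)-1]\frac{\alpha\,dy}{y^{\alpha+1}}.
\]
As $q_{r_n}\to1$, iteration gives $q_n\to e^\Lambda$. The points
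$\Gamma_i^{-1/\alpha}$ form a Poisson process with intensity
$\alpha y^{-\alpha-1}dy$, so $e^\Lambda$ is the required value of the
characteristic function.
\end{proof}

For $p>\alpha$ define the positive and almost surely finite variable
\[
S_p=\sum_{i,j}Y_{ij}^p=\frac1{1-\gamma^p}\sum_{i\ge1}\Gamma_i^{-p/\alpha}.
\]
In the next two proofs we may assume that $X$ is stationary. Indeed, in
the coupling of Proposition~\ref{Pstat}, first moments show that
$|X_k-X_k^*|=O(\gamma^{k/2})$ and $X_k+X_k^*=O(k^2)$ almost surely. So
passing from $X$ to $X^*$ changes each of the unnormalized sums below by
an amount that is almost surely bounded in $n$.

\begin{theorem}\label{Tsums}
Let $b>0$. Then
\[
\Big(\frac1{a_n^2}\sumk X_{k-1}^2,\ \frac1{a_n^{\alpha+1}}\sumk X_{k-1}^{\alpha+1},\
\frac1{a_nh(a_n)}\sumk X_{k-1}\eps_k\Big)\dto
\big(S_2,\ S_{\alpha+1},\ \kappa S_{\alpha+1}^{1/\alpha}Z_1\big).
\]
\end{theorem}

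\begin{proof}
For $0<\delta<1/2$ let $\chi(y)=1\wedge(y/\delta-1)^+$, and insert the
factor $\chi(X_{k-1}/a_n)$ in the three sums. By Theorem~\ref{Tpp} and the
Cram\'er-Wold device, the resulting vector converges in distribution to
\[
\sum_{i,j}\chi(Y_{ij})\big(Y_{ij}^2,\ Y_{ij}^{\alpha+1},\
Y_{ij}^{1+1/\alpha}V_{ij}\big).
\]
Given the $\Gamma_i$, strict stability shows that the last coordinate has
the law of
$\kappa(\sum_{i,j}\chi(Y_{ij})^\alpha Y_{ij}^{\alpha+1})^{1/\alpha}Z_1$.
By monotone convergence, the law of the vector tends to the stated limit
as $\delta\to0$.

It remains to bound the omitted parts. By Karamata's theorem and
\eqref{ntail},
\[
e_n:=na_n^{-2}\E\big[X_0(1+X_0)1_{\{X_0\le2\delta a_n\}}\big]
\to C\delta^{2-\alpha}.
\]
The omitted parts of the first two coordinates have mean at most $e_n$.
That of the third is $\sumk w_k\eps_k$ with
$w_k=[1-\chi(X_{k-1}/a_n)]X_{k-1}/(a_nh(a_n))$. By \eqref{conv},
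\[
\phi_0(w_k)\le\frac{X_{k-1}}{a_n}\phi_0\Big(\frac1{h(a_n)}\Big)
1_{\{X_{k-1}\le2\delta a_n\}}
=\frac{X_{k-1}}{\alpha a_n^2}1_{\{X_{k-1}\le2\delta a_n\}}.
\]
Lemma~\ref{Lmax} gives $\E|\sumk w_k\eps_k|\le C(e_n+\sqrt{e_n})$. All
three bounds vanish on letting $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proposition}\label{Pas}
Let $b>0$. Then $\sumk\eps_k=O_P(a_n)$ and $\bar X_n-a/b=O_P(a_n/n)$.
Moreover, almost surely,
\[
\bar X_n\to\frac ab,\qquad\frac1n\sumk\eps_k\to0,\qquad
\frac1n\sumk X_{k-1}^2\to\infty,\qquad
\frac{\sumk X_{k-1}\eps_k}{\sumk X_{k-1}^2}\to0.
\]
\end{proposition}

\begin{proof}
The first bound is Lemma~\ref{Lmax} with $w_k=1/a_n$, and the second
follows by summing \eqref{reg}. The first three limits come from the
ergodic theorem, since $\mu$ has infinite variance. For the last, put
$B_k=\sum_{j=1}^k(1+X_{j-1})^2$ and $w_k=X_{k-1}/B_k\le1$. Fix
$1<p<\alpha$, so that $\phi_0(\lambda)\le C\lambda^p$ on $[0,1]$. Then
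\[
\sum_{k\ge1}(1+X_{k-1})\phi_0(w_k)\le
C\sum_{k\ge1}\frac{B_k-B_{k-1}}{B_k^{(1+p)/2}}
\le C+C\int_1^\infty\frac{dt}{t^{(1+p)/2}}<\infty.
\]
By Lemma~\ref{Lmax}, the martingale $\sumk w_k\eps_k$ is bounded in $L^1$,
so it converges almost surely. Kronecker's lemma gives
$\sumk X_{k-1}\eps_k=o(B_n)$, and $B_n\sim\sumk X_{k-1}^2$.
\end{proof}

We turn to $b=0$. The process is still tight, as is known for the stable
model (Barczy et al., 2019), but the sums are now governed by long
excursions. Put
\[
\ell_n=h^{-1}(an),\qquad\tau=\inf\{u:Z_u<-1\},\qquad
[Z]_u=\sum_{v\le u}(\Delta Z_v)^2.
\]
The sequence $\ell_n$ is regularly varying with index $\alpha$, so
$n=o(\ell_n)$ and $\ell_n=o(n^2)$.

\begin{theorem}\label{Tsums0}
Let $b=0$. Then $X_n=O_P(1)$ and
\[
\Big(\sumk\frac{X_{k-1}}{\ell_n},\ \sumk\frac{X_{k-1}^2}{an\ell_n},\
\sumk\frac{X_{k-1}\eps_k}{(an)^2}\Big)\dto
\Big(\tau,\ \int_0^\tau(Z_u-\underline Z_u)du,\ -\frac12[Z]_\tau\Big).
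\]
\end{theorem}

\begin{proof}
By \eqref{lap},
$\E_x(e^{-\lambda X_t})\ge\exp\{-x\lambda-a\int_0^\lambda z\phi_0(z)^{-1}dz\}$
for all $t$. The integral is finite because $\alpha<2$, so the family
$\{X_t\}$ is tight.

We first treat the integrals that correspond to the three sums. By the
Lamperti-type representation of Caballero et al.\ (2013), we can realize
$X$ as
\[
X_t=x+at+L(A_t),\qquad A_t=\int_0^tX_sds,
\]
where $L$ is a L\'evy process with
$\E(e^{-\lambda L(u)})=e^{u\phi_0(\lambda)}$. Since $X\ge0$ and $A$ is
continuous,
\[
x+at-X_t\le-\underline L(A_t)\le x+at.
\]
So $-\underline L(A_{nt})/(an)\to t$ in probability for each $t$. By
monotonicity the convergence is uniform on $[0,1]$, whence
\begin{equation}\label{refl}
\sup_{t\le n}|X_t-(L-\underline L)(A_t)|=o_P(n).
\end{equation}
The L\'evy martingales $L_n(u)=L(\ell_nu)/(an)$ have Laplace exponents
$\ell_n\phi_0(\lambda/(an))\to\lambda^\alpha/\alpha$. The proof of
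Lemma~\ref{Lmax} gives $\sup_n\E\sup_{v\le u}|L_n(v)|<\infty$ for each
$u$. As in Lemma~\ref{Llarge} we get $L_n(1)\dto Z_1$, so $L_n\dto Z$ in
the Skorokhod space. The same moment bound ensures joint convergence with
the quadratic variations, $(L_n,[L_n])\dto(Z,[Z])$; see Jacod and Shiryaev
(2003, Sections VII.3 and VI.6).

Almost surely, $Z$ is continuous at $\tau$, and the continuous function
$\underline Z$ is greater than $-1$ before $\tau$ and less than $-1$ after
$\tau$. Since $\underline L_n(A_n/\ell_n)\to-1$ in probability, it follows
that
\[
(L_n,[L_n],A_n/\ell_n)\dto(Z,[Z],\tau).
\]
By \eqref{refl} and It\^o's formula,
\begin{align*}
\int_0^nX_t^2dt&=\int_0^nX_tdA_t
=\int_0^{A_n}(L-\underline L)(u)du+o_P(n\ell_n),\\
2\int_0^nX_{t-}dM_t&=X_n^2-x^2-2aA_n-[L]_{A_n}=-[L]_{A_n}+o_P(n^2).
\end{align*}
So the theorem holds with the three sums replaced by $A_n$,
$\int_0^nX_t^2dt$ and $\int_0^nX_{t-}dM_t$.

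It remains to compare sums and integrals. If $|H|\le1/(an)$ and $T=n$ in
Lemma~\ref{Lmax}, then $Q\le A_n/(\alpha\ell_n)=O_P(1)$. Hence
$\sup_{t\le n}X_t=O_P(n)$ and
\[
A_n-\sumk X_{k-1}=\frac{an}2+\int_0^n(\lceil s\rceil-s)dM_s
=O_P(n)=o_P(\ell_n).
\]
This settles the first sum. Let
$D_n=\int_0^n|X_s-X_{\lfloor s\rfloor}|ds$. By \eqref{one}, for every
$\eta>0$,
\[
\E(D_k-D_{k-1}\mid\mathscr F_{k-1})\le a+Ch(1+X_{k-1})\le\eta X_{k-1}+C_\eta.
\]
The compensator of $D_n$ is thus $o_P(\ell_n)$, and so is $D_n$ by
Lenglart's inequality. The second sum therefore differs from its integral
by at most $2D_n\sup_{t\le n}X_t=o_P(n\ell_n)$. For the third, take
$H_s=(X_{s-}-X_{\lceil s\rceil-1})/n^2$. On the event
$\{\sup_{t\le n}X_t\le Rn\}$ we have $|H_s|\le R/n$, and \eqref{conv}
gives
\[
Q\le Rn\int_0^n\frac{|H_s|}{R/n}\phi_0(R/n)ds=D_n\phi_0(R/n)=o_P(1).
\]
As $R$ is arbitrary, Lemma~\ref{Lmax} gives $\int_0^nH_sdM_s=o_P(1)$.
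\end{proof}

\section{Transition densities and Fisher information}

In this section $X$ is the SCIR-model with parameter
$\theta=(a,b,\sigma,\alpha)$ in $\Theta=(0,\infty)^3\times(1,2)$.
Constants are uniform in $x\ge0$ and in $\theta\in K$, where
$K\subset\Theta$ is compact. We write $N=1+x$, and $\partial^\nu$ denotes
the derivative in $\theta$ with multi-index $\nu$. By analytic
continuation, \eqref{g} and \eqref{v} give
\[
\E_x(e^{\ii u\eps_1})=e^{\psi(u)},\qquad
\psi(u)=xg_1(-\ii u)+a\int_0^1g_s(-\ii u)ds,
\]
where all powers take their principal values.

\begin{lemma}\label{Lpsi}
For $u\ne0$, $0\le j\le2$ and $|\nu|\le2$,
\begin{align}
|\partial_u^j\partial^\nu\psi(u)|&\le
CN|u|^{\alpha-j}(1+|\log|u||)^{|\nu|},\label{psi1}\\
-\re\psi(u)&\ge C^{-1}\big[x(|u|^\alpha\wedge1)
+(|u|^\alpha\wedge|u|^{2-\alpha})\big].\label{psi2}
\end{align}
\end{lemma}

\begin{proof}
Let $\lambda=-\ii u$ and $0<s\le1$. We have
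$g_s(\lambda)=e^{-bs}\lambda\,\Phi(\log c_s+\beta\log\lambda,\beta)$,
where
\[
\Phi(w,\beta)=1-(1+e^w)^{-1/\beta}
=\frac{e^w}\beta\int_0^1(1+te^w)^{-1-1/\beta}dt.
\]
On the strip $|{\rm Im}\,w|\le\pi/2$ we have $|1+te^w|\ge1\vee|te^w|$. So
$\Phi$ and each of its partial derivatives are bounded there by $C|e^w|$,
which at our argument is at most $C|u|^\beta$. The function $c_s/s$ is
smooth and positive on $[0,1]\times\Theta$, so the $\theta$-derivatives of
$\log c_s$ are bounded. By the chain rule, each $u$-derivative costs a
factor $|u|^{-1}$ and each $\theta$-derivative a factor $1+|\log|u||$.
This proves \eqref{psi1}.

For \eqref{psi2} we may take $u>0$. Write
$1+c_s\lambda^\beta=re^{-\ii\omega}$. Then $0<\omega<\pi\beta/2$,
$r\le1+c_su^\beta$ and $r\sin\omega=c_su^\beta\sin(\pi\beta/2)$. Hence
\[
\re v_s(\lambda)=e^{-bs}ur^{-1/\beta}\sin(\omega/\beta)
\ge e^{-bs}ur^{-1/\beta}\sin\omega
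\ge\frac{su^\alpha}{C(1+su^\beta)^{\alpha/\beta}}.
\]
Now $-\re\psi(u)=x\re v_1(\lambda)+a\int_0^1\re v_s(\lambda)ds$. Use the
bound with $s=1$ in the first term, and integrate it over
$0<s<1\wedge u^{-\beta}$ in the second.
\end{proof}

\begin{theorem}\label{Tdens}
Under $\PP_x$, the variable $X_1$ has a density $p_\theta(x,y)$ that is
jointly continuous, twice continuously differentiable in $\theta$, and
strictly positive for $y>0$. For $|\nu|\le2$,
\begin{equation}\label{dens}
|\partial^\nu p_\theta(x,y)|\le CN^{|\nu|(1-1/\alpha)}\,
\frac{N^{1/\alpha}}{N^{2/\alpha}+(y-\gamma x-\rho)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\Psi(u)=\ii u(\gamma x+\rho)+\psi(u)$. Lemma~\ref{Lpsi} allows
Fourier inversion and differentiation under the integral. This gives the
stated smoothness and
\[
\partial^\nu p_\theta(x,y)=\frac1{2\pi}\int_\R
e^{-\ii u(y-\gamma x-\rho)}f(u)du,\qquad f=Q_\nu e^\psi.
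\]
Here $Q_\nu$ equals $1$, $\partial_i\Psi$ or
$\partial_i\partial_j\Psi+\partial_i\Psi\,\partial_j\Psi$ according as
$|\nu|$ is $0$, $1$ or $2$. By \eqref{psi1}, $f$ is continuously
differentiable on $\R$ and $f'$ is locally absolutely continuous. Put
$S=N^{1/\alpha}$ and $\Lambda=N/S\ge1$. After two integrations by parts,
\eqref{dens} follows from
\begin{equation}\label{f}
\int_\R|f^{(j)}(u)|du\le C\Lambda^{|\nu|}S^{j-1},\qquad j=0,2.
\end{equation}

For $|u|\ge1$ the integrand is at most
$C(N|u|)^C\exp\{-(x+|u|^{2-\alpha})/C\}$. This range contributes at most
$C/N\le C/S$. For $0<|u|\le1$ put $t=S|u|$, and fix
$0<\eta<\min_K\alpha-1$. By Lemma~\ref{Lpsi},
\[
|e^\psi|\le e^{-t^\alpha/C},\qquad|\psi'|\le CSt^{\alpha-1},\qquad
|\psi''|\le CS^2t^{\alpha-2}.
\]
Every first or second $\theta$-derivative $E$ of $\Psi$ satisfies
\[
|E|\le CN|u|=C\Lambda t,\quad|E'|\le CN=C\Lambda S,\quad
|E''|\le CN|u|^{\eta-1}\le C\Lambda S^2t^{\eta-1}.
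\]
Leibniz's rule gives
$|f^{(j)}(u)|\le C\Lambda^{|\nu|}S^j(1+t^{\eta-1})(1+t)^Ce^{-t^\alpha/C}$.
Integrating with $du=dt/S$ proves \eqref{f}.

For positivity we use a classical argument on infinitely divisible
densities. Write $p(y)=p_\theta(x,y)$. By \eqref{lap} this law is
infinitely divisible, and by \eqref{v} its Laplace exponent is
$o(\lambda)$ as $\lambda\to\infty$. So it has no drift. Its L\'evy measure
$\Pi$ is infinite because the law has no atom at zero, and $z\Pi(dz)$ is
finite because the mean is finite. Differentiating the Laplace transform
gives
\[
yp(y)=\int_0^\infty p(y-z)z\Pi(dz).
\]
This holds for all $y\in\R$, since $p$ is bounded and continuous. Suppose
$p(y_0)=0$ for some $y_0>0$. By induction, $p(y_0-jz)=0$ for all $j\ge1$
and all $z>0$ in the support of $\Pi$. Such $z$ can be arbitrarily small,
so $p$ vanishes on $(-\infty,y_0]$. Then the Laplace exponent is at least
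$y_0\lambda$, a contradiction.
\end{proof}

Let $P_K(x,y)=\sup_{\theta\in K}\max_{|\nu|\le2}|\partial^\nu p_\theta(x,y)|$
and $\bar\alpha=\max_K\alpha$. Choose $C_1$ with $\gamma x+\rho\le C_1N$.
By \eqref{dens}, $P_K(x,y)$ is at most $CN^{2-3/\bar\alpha}$ for
$y\le2C_1N$, and at most $CN^{2-1/\bar\alpha}y^{-2}$ for $y>2C_1N$. Hence
\begin{equation}\label{env}
\int_0^\infty P_K(x,y)dy\le C(1+x)^{3(1-1/\bar\alpha)}.
\end{equation}
Now fix the true value $\theta_0\in\Theta$, with index $\alpha_0$ and
stationary law $\mu$. Let $\|f\|$ be the $L^2$ norm of $f(X_0,X_1)$ for
the stationary process. For $y>0$ put
\[
W_t(x,y)=\sqrt{\frac{p_{\theta_0+t}(x,y)}{p_{\theta_0}(x,y)}}-1,\qquad
\mathbf s(x,y)=\nabla_\theta\log p_\theta(x,y)\big|_{\theta=\theta_0}.
\]
Thus $\nabla_tW_t=\mathbf s/2$ at $t=0$.

\begin{proposition}\label{Penv}
There is $r>0$ such that $G=\sup_{|t|\le r}|\nabla_tW_t|$ satisfies
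$\|G\|<\infty$. Moreover $\E_x[\mathbf s(x,X_1)]=0$ for all $x\ge0$.
\end{proposition}

\begin{proof}
We use Glaeser's inequality in the following form. Suppose that $0<q\le B$
and $|q''|\le B$ on $[-r,r]$. Taylor's formula gives
$|q'(0)|\le q(0)/z+Bz/2$ for $0<z\le r$. The choice $z=r\sqrt{q(0)/B}$
yields $q'(0)^2\le(1/r+r/2)^2Bq(0)$.

Since $\alpha^2-3\alpha+3>0$ for all real $\alpha$, we have
$3(1-1/\alpha_0)<\alpha_0$. Choose $r$ so small that the closed ball $K$
with center $\theta_0$ and radius $2r$ lies in $\Theta$ and has
$3(1-1/\bar\alpha)<\alpha_0$. The inequality above, applied along lines,
gives $|\nabla p_\theta|^2\le CP_Kp_\theta$ for $|\theta-\theta_0|\le r$.
So $G^2\le CP_K/p_{\theta_0}$. By \eqref{env} and \eqref{tail},
\[
\|G\|^2\le C\int(1+x)^{3(1-1/\bar\alpha)}\mu(dx)<\infty.
\]
The last assertion follows by differentiating $\int p_\theta(x,y)dy=1$,
which \eqref{env} allows.
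\end{proof}

The \textit{information matrix}
\[
I(\theta_0)=\int\mu(dx)\int_0^\infty
\mathbf s(x,y)\mathbf s(x,y)^\top p_{\theta_0}(x,y)dy
\]
is therefore finite.

\begin{proposition}\label{Pid}
If $p_\theta(x,\cdot)=p_{\theta_0}(x,\cdot)$ for $\mu$-almost all $x$,
then $\theta=\theta_0$. The matrix $I(\theta_0)$ is positive definite.
\end{proposition}

\begin{proof}
The law $\mu$ is not degenerate. By \eqref{lap}, the transition laws from
two distinct points determine $v_1$ and $a\int_0^1v_sds$. As
$\lambda\to0$,
\[
\log[v_1(\lambda)/\lambda]=-b-\beta^{-1}\log(1+c_1\lambda^\beta)
=-b-(c_1/\beta)\lambda^\beta+O(\lambda^{2\beta}).
\]
So $v_1$ determines $b$, $\beta$ and $c_1$, hence $\alpha$ and $\sigma$.
The second function then determines $a$.

Suppose that $t^\top I(\theta_0)t=0$, and let $D$ be the derivative at
$\theta_0$ in the direction $t$. Then $Dp_\theta(x,\cdot)=0$ almost
everywhere for two values of $x$. Taking Laplace transforms, with the help
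of \eqref{env}, gives $Dv_1=0$ and $D(a\int_0^1v_sds)=0$. By \eqref{v}, as
$\lambda\to0$,
\[
0=D\log v_1(\lambda)=-Db-\lambda^\beta
\big[(c_1/\beta)D\beta\,\log\lambda+D(c_1/\beta)\big]
+O(\lambda^{2\beta}|\log\lambda|).
\]
Thus $Db=D\beta=Dc_1=0$, and so $D\sigma=0$. The other identity now gives
$Da=0$. Hence $t=0$.
\end{proof}

\section{Limit laws of the estimators}

We now state and prove the main results, first for the CLSEs and then for
the MLE. By \eqref{reg} and \eqref{clse},
\begin{equation}\label{err}
\hat\gamma_n-\gamma=
\frac{\sumk X_{k-1}\eps_k-\bar X_n\sumk\eps_k}{\sumk X_{k-1}^2-n\bar X_n^2}.
\end{equation}

\begin{theorem}\label{Tsub}
Let $X$ be a CBI-process with $b>0$ that satisfies Condition~\ref{RV}, and
define $a_n$ by \eqref{an}. Then $(\hat b_n,\hat a_n)\to(b,a)$ almost
surely, and
\[
\frac{a_n}{h(a_n)}(\hat b_n-b,\hat a_n-a)\dto
-\kappa e^b\,\frac{S_{\alpha+1}^{1/\alpha}}{S_2}\,Z_1\,(1,a/b),
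\]
where $Z_1$ is independent of $(S_2,S_{\alpha+1})$.
\end{theorem}

\begin{proof}
Proposition~\ref{Pas} and \eqref{err} give $\hat\gamma_n\to\gamma$ almost
surely. The convergence of $\bar X_n$ implies $X_n/n\to0$, so strong
consistency follows from \eqref{clse}. By the same proposition,
$\bar X_n\sumk\eps_k=o_P(a_nh(a_n))$ and $n\bar X_n^2=o_P(a_n^2)$.
Theorem~\ref{Tsums} now gives
\[
\frac{a_n}{h(a_n)}(\hat\gamma_n-\gamma)\dto
\kappa S_2^{-1}S_{\alpha+1}^{1/\alpha}Z_1.
\]
We have $\hat b_n-b=-(e^b+o(1))(\hat\gamma_n-\gamma)$ and, by
\eqref{clse},
\[
\hat a_n-a=(a/b)(\hat b_n-b)+O_P(a_n/n).
\]
The sequences $a_n/n$ and $h(a_n)/a_n$ are regularly varying with indices
$-(\alpha-1)/\alpha$ and $-(\alpha-1)/\alpha^2$. So the last term is
negligible.
\end{proof}

The following special case answers the question of Li and Ma (2015).

\begin{corollary}\label{Cscir}
For the SCIR-model with any $1<\alpha<2$, the convergence \eqref{main}
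holds with
\[
\kappa_0=\frac{\kappa\,\sigma^{1/\alpha}(e^b-e^{-b})}
{d^{(\alpha-1)/\alpha^2}(1-e^{-(\alpha+1)b})^{1/\alpha}},
\]
where $d$ is given by \eqref{an}. With a random normalization the limit is
stable:
\[
\frac{\sumk X_{k-1}^2}{\big(\sumk X_{k-1}^{\alpha+1}\big)^{1/\alpha}}
(\hat b_n-b)\dto-\sigma\kappa e^bZ_1.
\]
\end{corollary}

\begin{proof}
Here $h(x)=\sigma x^{1/\alpha}$, so
$a_n/h(a_n)=\sigma^{-1/\alpha}(dn)^{(\alpha-1)/\alpha^2}$, and
\eqref{main} follows from Theorem~\ref{Tsub}. For the second assertion,
use the joint convergence in Theorem~\ref{Tsums} in the preceding proof.
\end{proof}

\begin{theorem}\label{Tcrit}
Let $X$ be a CBI-process with $b=0$ that satisfies Condition~\ref{RV}.
Then
\[
\Big(\frac{\ell_n}{an}\hat b_n,\ \hat a_n\Big)\dto(\Upsilon,\ a\tau\Upsilon),
\qquad\Upsilon=\frac{[Z]_\tau}{2\int_0^\tau(Z_u-\underline Z_u)du}>0.
\]
The estimator $\hat a_n$ is not consistent. For the model \eqref{sde} we
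have $\ell_n/(an)=\sigma^{-\alpha}(an)^{\alpha-1}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{Tsums0}, $\bar X_n=O_P(\ell_n/n)$ and
$\sumk\eps_k=X_n-X_0-an=O_P(n)$. So the subtracted terms in the numerator
and the denominator of \eqref{err} are $o_P(n^2)$ and $o_P(n\ell_n)$. It
follows that
\[
\big(\ell_n(1-\hat\gamma_n)/(an),\ n\bar X_n/\ell_n\big)\dto(\Upsilon,\tau).
\]
In particular $\hat b_n/(1-\hat\gamma_n)\to1$ in probability, and
\eqref{clse} gives the limit law.

For the inconsistency we show that $\tau\Upsilon$ is unbounded. Clearly
$\tau\Upsilon\ge[Z]_\tau/(2\sup_{u\le\tau}(1+Z_u))$. Let $y>2$. With
positive probability, $Z$ first leaves $[-1,1]$ by a jump of some size
$J\ge y$, and then $1+Z\le2J$ at that time. The nonnegative martingale
$1+Z_{u\wedge\tau}$ stays below $4J$ from then on with conditional
probability at least $1/2$. On this event $\tau\Upsilon\ge J/8\ge y/8$.
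\end{proof}

For the rest of the paper $X$ is the SCIR-model with true parameter
$\theta_0\in\Theta$, and the notation is that of Section~4. Write
$I=I(\theta_0)$ and
\begin{gather*}
\LL_n(\theta)=\sumk\log p_\theta(X_{k-1},X_k),\qquad
\Delta_n=\frac1{\sqrt n}\sumk\mathbf s(X_{k-1},X_k),\\
\MM_nf=\sumk\big\{f(X_{k-1},X_k)-\E[f(X_{k-1},X_k)\mid X_{k-1}]\big\}.
\end{gather*}
With the estimates of Section~4 at hand, the proofs follow the classical
scheme based on square roots of densities; see Roussas (1972) and van der
Vaart (1998). We give the details because the data are dependent and we
only have a square integrable envelope.

\begin{lemma}\label{Lunif}
Let $X$ be stationary. Suppose that $f_t(x,y)$ is continuously
differentiable in $t$ on the ball $B=\{t\in\R^4:|t|\le\delta\}$, with
$f_0=0$ and $|\nabla_tf_t|\le F$. Then, for an absolute constant $C$,
\[
\E\sup_{t\in B}|\MM_nf_t|^2\le Cn\delta^2\|F\|^2.
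\]
\end{lemma}

\begin{proof}
Assume $\|F\|<\infty$, and let $|\cdot|_5$ be the $L^5$ norm for the
uniform probability measure on $B$. As $5>4$, Morrey's inequality gives
\[
\sup_{t\in B}|\MM_nf_t|\le C\delta\sum_{i=1}^4|\MM_n\partial_if_\cdot|_5.
\]
Each $\MM_n\partial_if_\cdot$ is an $L^5$-valued martingale whose
increments $\xi_k$ satisfy $\E|\xi_k|_5^2\le4\|F\|^2$. Since $L^5$ is
$2$-smooth, $\E|\sumk\xi_k|_5^2\le C\sumk\E|\xi_k|_5^2$; see Pisier
(1975).
\end{proof}

\begin{theorem}\label{Tlan}
The SCIR-model is locally asymptotically normal at every
$\theta_0\in\Theta$. More precisely, $\Delta_n\dto N(0,I)$ and, for every
$R>0$,
\[
\sup_{|u|\le R}\Big|\LL_n\Big(\theta_0+\frac u{\sqrt n}\Big)-\LL_n(\theta_0)
-u^\top\Delta_n+\frac12u^\top Iu\Big|=o_P(1).
\]
\end{theorem}

\begin{proof}
Let $\LL_n^*$ be defined like $\LL_n$ from the stationary process $X^*$ of
Proposition~\ref{Pstat}. Almost surely,
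\begin{equation}\label{couple}
\LL_n=\LL_n^*+D\quad\text{for all large }n,
\end{equation}
where $D$ is a random $C^1$ function on $\Theta$ that does not depend on
$n$. So we may assume that $X$ is stationary. Then
$\Delta_n=n^{-1/2}\MM_n\mathbf s\dto N(0,I)$, by Proposition~\ref{Penv}
and the central limit theorem for stationary ergodic martingale
differences.

Write $W_{t,k}=W_t(X_{k-1},X_k)$ and $H_{t,k}=\E(W_{t,k}^2\mid X_{k-1})$.
Since the densities are positive, $\E[(1+W_{t,k})^2\mid X_{k-1}]=1$.
Therefore
\begin{equation}\label{hell}
2\sumk W_{t,k}=2\MM_nW_t-\sumk H_{t,k}.
\end{equation}
For $\delta\le r$ let
$G_\delta=\sup_{|t|\le\delta}|\nabla_tW_t-\mathbf s/2|\le2G$. By dominated
convergence, $\|G_\delta\|\to0$ as $\delta\to0$. For $|t|\le\delta$ we
have $|W_t^2-(t^\top\mathbf s)^2/4|\le2|t|^2GG_\delta$. So the ergodic
theorem gives, almost surely,
\begin{equation}\label{quad}
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{0<|t|\le\delta}\frac1{|t|^2}
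\Big|\frac1n\sumk H_{t,k}-\frac14t^\top It\Big|=0,
\end{equation}
and the same with $W_{t,k}^2$ in place of $H_{t,k}$.

Now let $t=u/\sqrt n$. The following estimates are uniform in $|u|\le R$.
Lemma~\ref{Lunif}, applied to $W_t-t^\top\mathbf s/2$ with
$\delta=R/\sqrt n$, gives $2\MM_nW_t=u^\top\Delta_n+o_P(1)$. By
\eqref{quad}, both $\sumk H_{t,k}$ and $\sumk W_{t,k}^2$ tend to
$u^\top Iu/4$. Since $\|G\|<\infty$,
\[
\max_{k\le n}|W_{t,k}|\le Rn^{-1/2}\max_{k\le n}G(X_{k-1},X_k)=o_P(1).
\]
Hence
\[
\LL_n(\theta_0+t)-\LL_n(\theta_0)=2\sumk\log(1+W_{t,k})
=2\sumk W_{t,k}-\sumk W_{t,k}^2+o_P(1),
\]
and \eqref{hell} completes the proof.
\end{proof}

\begin{theorem}\label{Tmle}
Let $K\subset\Theta$ be any compact set with $\theta_0$ in its interior,
and let $\tilde\theta_n$ be any measurable maximizer of $\LL_n$ over $K$.
Then $\tilde\theta_n\to\theta_0$ almost surely, and
\begin{equation}\label{lin}
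\sqrt n(\tilde\theta_n-\theta_0)=I^{-1}\Delta_n+o_P(1)\dto N(0,I^{-1}).
\end{equation}
\end{theorem}

\begin{proof}
We use \eqref{couple}, and form $W_{t,k}$, $H_{t,k}$ and $\MM_n$ from the
stationary process. Since $\log(1+w)\le w$,
\begin{equation}\label{up}
\LL_n^*(\theta_0+t)-\LL_n^*(\theta_0)\le2\sumk W_{t,k}.
\end{equation}

\textit{Consistency.} By the Cauchy-Schwarz inequality and \eqref{env},
\[
\E\sup_{\theta_0+t\in K}(1+W_{t,1})\le
\int\Big(\int_0^\infty P_K(x,y)dy\Big)^{1/2}\mu(dx)
\le C\int(1+x)^{3/4}\mu(dx)<\infty.
\]
For $t\ne0$ we have $\E(W_{t,1})=-\|W_t\|^2/2<0$ by
Proposition~\ref{Pid}. By dominated convergence, each nonzero point of
$K-\theta_0$ has a relative neighborhood $U$ with
$\E\sup_{t\in U}W_{t,1}<0$. For $\delta>0$, finitely many such sets cover
$\{t\in K-\theta_0:|t|\ge\delta\}$. By the ergodic theorem, the right side
of \eqref{up} tends to $-\infty$ uniformly on this set, almost surely. As
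$D$ is bounded on $K$, we get $t_n:=\tilde\theta_n-\theta_0\to0$ almost
surely.

\textit{Rate.} We now have $D(\tilde\theta_n)-D(\theta_0)\to0$. Combine
$\LL_n(\tilde\theta_n)\ge\LL_n(\theta_0)$ with \eqref{up}, \eqref{hell}
and \eqref{quad}. Since $I$ is positive definite, there is a constant
$\eta>0$ such that, almost surely for all large $n$,
\[
|t_n|\le r/2,\qquad2\MM_nW_t\big|_{t=t_n}\ge\eta n|t_n|^2-1.
\]
If these hold and $2^{j-1}<\sqrt n|t_n|\le2^j$, then $2^j/\sqrt n\le r$
and
\[
\sup_{|t|\le2^j/\sqrt n}|\MM_nW_t|\ge(\eta4^{j-1}-1)/2.
\]
By Lemma~\ref{Lunif} and Chebyshev's inequality, this has probability at
most $C4^{-j}$ for all large $j$, uniformly in $n$. Summing over $j$ shows
that $u_n:=\sqrt nt_n=O_P(1)$.

\textit{Limit law.} Put $u_n'=I^{-1}\Delta_n=O_P(1)$. With probability
tending to one, $\theta_0+u_n'/\sqrt n\in K$. On this event
Theorem~\ref{Tlan} gives
\[
0\le\LL_n\Big(\theta_0+\frac{u_n}{\sqrt n}\Big)
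-\LL_n\Big(\theta_0+\frac{u_n'}{\sqrt n}\Big)
=-\frac12(u_n-u_n')^\top I(u_n-u_n')+o_P(1).
\]
Hence $u_n-u_n'=o_P(1)$.
\end{proof}

\begin{corollary}\label{Copt}
Let $l\ge0$ be a bounded continuous function on $\R^4$ whose sublevel sets
are convex and symmetric about the origin, and let $\xi$ have law
$N(0,I^{-1})$. Every sequence of estimators $T_n=T_n(X_0,\dots,X_n)$
satisfies
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|\theta-\theta_0|\le R/\sqrt n}
\E^\theta\big[l(\sqrt n(T_n-\theta))\big]\ge\E[l(\xi)],
\]
where $\E^\theta$ is the expectation under $\theta$. Equality holds for
$T_n=\tilde\theta_n$.
\end{corollary}

\begin{proof}
The inequality is the local asymptotic minimax theorem of H\'ajek and Le
Cam. It holds for any locally asymptotically normal family with
nonsingular information; see Le Cam and Yang (2000, Chapter~6). Let
$u_n\to u$ and $\theta_n=\theta_0+u_n/\sqrt n$. By Theorem~\ref{Tlan} and
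Le Cam's lemmas, the laws under $\theta_n$ are contiguous to those under
$\theta_0$, and $\Delta_n\dto N(Iu,I)$ under $\theta_n$. By \eqref{lin},
$\sqrt n(\tilde\theta_n-\theta_n)\dto\xi$ under $\theta_n$. So the risk of
$\tilde\theta_n$ tends to $\E[l(\xi)]$ uniformly on each of the shrinking
balls.
\end{proof}

If $\sigma$ and $\alpha$ are known, the same proofs apply with $I$
replaced by its $(a,b)$ block. So $\sqrt n$ is the optimal rate for the
drift in that case too.

\begin{remark}
The compact set need not be known in advance. By Theorem~\ref{Tsums},
$\hat\alpha_n=2\log n/\log\sumk X_{k-1}^2$ tends to $\alpha_0$ in
probability. By \eqref{mu}, the integral $\int e^{-y}\mu(dy)$ is
continuous in $\theta$ and strictly increasing in $\sigma$. Substitute
$\hat a_n,\hat b_n,\hat\alpha_n$ in it, equate it to
$n^{-1}\sumk e^{-X_k}$, and solve for $\sigma$. This gives a weakly
consistent estimator $\hat\theta_n$. Take compact sets $K_j$ that exhaust
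$\Theta$, each in the interior of the next. Maximize $\LL_n$ over
$K_{j+1}$, where $j$ is the least index with $\hat\theta_n\in K_j$. With
probability tending to one, this is one of two fixed compact sets, both
having $\theta_0$ in their interior. So this single estimator satisfies
\eqref{lin}, and attains the bound of Corollary~\ref{Copt}, at every
$\theta_0\in\Theta$.
\end{remark}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Barczy, M. (2022). Stable convergence of conditional least squares
estimators for supercritical continuous state and continuous time
branching processes with immigration. arXiv:2207.14056.
\item Barczy, M., Basrak, B., Kevei, P., Pap, G. and Planini\'c, H.
(2021). Statistical inference of subcritical strongly stationary
Galton-Watson processes with regularly varying immigration.
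\textit{Stochastic Process. Appl.} \textbf{132}. arXiv:1910.01420.
\item Barczy, M., Ben Alaya, M., Kebaier, A. and Pap, G. (2019).
Asymptotic properties of maximum likelihood estimator for the growth rate
of a stable CIR process based on continuous time observations.
\textit{Statistics} \textbf{53}. arXiv:1711.02140.
\item Barczy, M., K\"ormendi, K. and Pap, G. (2016). Statistical inference
for critical continuous state and continuous time branching processes with
immigration. \textit{Metrika} \textbf{79}. arXiv:1411.2232.
\item Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O.
(2011). Stable limits for sums of dependent infinite variance random
variables. \textit{Probab. Theory Related Fields} \textbf{150}.
\item Bayraktar, E. and Cl\'ement, E. (2025). Estimation of a pure-jump
stable Cox-Ingersoll-Ross process. \textit{Bernoulli} \textbf{31}.
arXiv:2304.02386.
\item Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987).
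\textit{Regular Variation}. Cambridge Univ. Press.
\item Bobkov, S.G., Chistyakov, G.P. and G\"otze, F. (2014). Fisher
information and the central limit theorem. \textit{Probab. Theory Related
Fields} \textbf{159}. arXiv:1204.6650.
\item Caballero, M.E., P\'erez Garmendia, J.L. and Uribe Bravo, G. (2013).
A Lamperti-type representation of continuous-state branching processes
with immigration. \textit{Ann. Probab.} \textbf{41}.
\item Cox, J., Ingersoll, J. and Ross, S. (1985). A theory of the term
structure of interest rates. \textit{Econometrica} \textbf{53}.
\item Dawson, D.A. and Li, Z. (2006). Skew convolution semigroups and
affine Markov processes. \textit{Ann. Probab.} \textbf{34}.
\item Fu, Z. and Li, Z. (2010). Stochastic equations of non-negative
processes with jumps. \textit{Stochastic Process. Appl.} \textbf{120}.
\item Gin\'e, E. and Marcus, M.B. (1983). The central limit theorem for
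stochastic integrals with respect to L\'evy processes. \textit{Ann.
Probab.} \textbf{11}.
\item Glaeser, G. (1963). Racine carr\'ee d'une fonction diff\'erentiable.
\textit{Ann. Inst. Fourier} \textbf{13}.
\item Huang, J., Ma, C. and Zhu, C. (2011). Estimation for discretely
observed continuous state branching processes with immigration.
\textit{Statist. Probab. Lett.} \textbf{81}.
\item Jacod, J. and Shiryaev, A.N. (2003). \textit{Limit Theorems for
Stochastic Processes}, 2nd ed. Springer.
\item Jiao, Y., Ma, C. and Scotti, S. (2017). Alpha-CIR model with
branching processes in sovereign interest rate modeling. \textit{Finance
Stoch.} \textbf{21}.
\item Kawazu, K. and Watanabe, S. (1971). Branching processes with
immigration and related limit theorems. \textit{Theory Probab. Appl.}
\textbf{16}.
\item Klimko, L.A. and Nelson, P.I. (1978). On conditional least squares
estimation for stochastic processes. \textit{Ann. Statist.} \textbf{6}.
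\item Le Cam, L. and Yang, G.L. (2000). \textit{Asymptotics in Statistics:
Some Basic Concepts}, 2nd ed. Springer.
\item Li, Z. and Ma, C. (2015). Asymptotic properties of estimators in a
stable Cox-Ingersoll-Ross model. \textit{Stochastic Process. Appl.}
\textbf{125}. arXiv:1301.3243.
\item Overbeck, L. and Ryd\'en, T. (1997). Estimation in the
Cox-Ingersoll-Ross model. \textit{Econometric Theory} \textbf{13}.
\item Pisier, G. (1975). Martingales with values in uniformly convex
spaces. \textit{Israel J. Math.} \textbf{20}.
\item Roussas, G.G. (1972). \textit{Contiguity of Probability Measures}.
Cambridge Univ. Press.
\item van der Vaart, A.W. (1998). \textit{Asymptotic Statistics}.
Cambridge Univ. Press.
\item Yang, X. (2017). Maximum likelihood type estimation for discretely
observed CIR model with small $\alpha$-stable noises. \textit{Statist.
Probab. Lett.} \textbf{120}. arXiv:1605.01190.
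\end{list}}

\end{document}
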